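\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Span}{span}

\title{Low-Degree Randomness Extractors at the Optimal Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovnev, Guo, Hatami, Nagargoje, and Yan (RANDOM 2024), and independently Alrabiah, Goodman, Mosheiff, and Ribeiro (RANDOM 2025), showed that random low-degree polynomials over $\F$ are randomness extractors. We obtain the optimal tail bound for a fixed source and the optimal entropy requirement for polynomial sources.

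For a fixed source of collision entropy $k$, we prove that a random degree-$d$ polynomial fails to be an $\eps$-extractor with probability at most $2^{1-\binom{m}{\le d}}$, where $m=\lfloor k-2\log(1/\eps)\rfloor-9$. This holds for every degree and every error, and only the additive constants can be improved.

For every constant $d\ge3$, we prove that a random degree-$d$ polynomial extracts from all $n$-bit sources of degree $\ell<d$ and min-entropy $k\ge C_d\,n^{1/(d-1)}$. Earlier results required min-entropy of order $n^{1/(d-\ell)}$, and gave nothing for $\ell=d-1$. Our requirement is optimal up to the constant $C_d$, and the statement is false for $\ell=d$. The error is $2^{-\Omega(k/\log k)}$ for $\ell\le d-2$, and $2^{-\Omega(k^{1/(d-1)})}$ for $\ell=d-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Low-Degree Extractors.}
A function $f:\F^n\to\F$ is an $\eps$-extractor for a source $\X$ if the bit $f(\X)$ is $\eps$-close to uniform. The usual way to find a low-degree extractor for a family of sources is to draw a random polynomial and take a union bound. The strength of this method is governed by the following question.

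\begin{question}\label{q:fixed}
Let $\X$ be a source of entropy $k$. How likely is a random degree-$d$ polynomial to fail to be an $\eps$-extractor for $\X$?
\end{question}

Golovnev, Guo, Hatami, Nagargoje, and Yan~\cite{GGHNY} approached this question through Hilbert functions. For a source of min-entropy $k$, they showed that a random polynomial is \emph{constant} on the source with probability at most $2^{1-\binom{k}{\le d}}$. Their main extractor theorem~\cite[Section~7]{GGHNY} bounds the probability in Question~\ref{q:fixed} by
\begin{equation}\label{eq:old}
\exp\left(3n-\frac{\eps^2}{Cn^2}\binom{k/2-\log(32n/\eps)}{\le d}\right).
\end{equation}
Alrabiah, Goodman, Mosheiff, and Ribeiro~\cite{AGMR} obtained the bound $2^{-c\binom{k}{\le d}}$ for $\eps=2^{-ck/d}$ and $d\le(1-\delta)k$, where $c=c(\delta)>0$ is a small constant. This extends a theorem of Ben-Eliezer, Hod, and Lovett~\cite{BHL} on the uniform distribution.

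\paragraph{Polynomial Sources.}
A degree-$\ell$ source is the image of a uniformly random string, of any length, under a polynomial map of degree at most $\ell$. These sources are a principal application of both~\cite{GGHNY} and~\cite{AGMR}.

\begin{question}\label{q:poly}
How much min-entropy does a degree-$d$ polynomial need in order to extract from all degree-$\ell$ sources on $n$ bits?
\end{question}

For affine sources ($\ell=1$) and constant $d$, Cohen and Tal~\cite{CT} proved that the answer is $\Theta(n^{1/(d-1)})$. For $\ell\ge2$, the best upper bound that we know of is $O(n^{1/(d-\ell)})$, proved for dispersers in~\cite{GGHNY} and for extractors in~\cite{AGMR}. It is of order $\sqrt n$ for $\ell=d-2$, and it exceeds $n$ for $\ell=d-1$.

\subsection{Our Results on Fixed Sources}

We show that the probability of failing to extract obeys the same bound as the probability of being constant, once $2\log(1/\eps)+O(1)$ is subtracted from the entropy. We only need a bound on the collision entropy, which is never smaller than the min-entropy.

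\begin{theorem}[See Corollary~\ref{cor:fixed} and Proposition~\ref{prop:tight}]\label{thm:intro-fixed}
Let $d\ge1$ and $\eps>0$, let $\X$ have collision entropy at least $k$, and suppose that $m=\lfloor k-2\log(1/\eps)\rfloor-9\ge0$. A uniformly random degree-$d$ polynomial is an $\eps$-extractor for $\X$ with probability at least
\[
1-2^{1-\binom{m}{\le d}}\;.
\]
Conversely, if $k\le n-2$ and $\eps\le1/4$, then for some source of collision entropy at least $k$ the failure probability is at least $2^{-\binom{m+15}{\le d}}$.
\end{theorem}

Compared with~\eqref{eq:old}, the factor $\eps^2/n^2$ and the term $3n$ disappear, and $k/2$ becomes $k$. Compared with~\cite{AGMR}, the degree is unrestricted and the error can be as small as $O(2^{-k/2})$. Moreover, for fixed $d$ and $\eps=2^{-o(k)}$, the constant $c$ in the failure probability becomes $1-o(1)$.

The proof hashes the source affinely to $m+1$ bits. If $f$ is biased, then nearly every fiber of the hash is biased in the same direction. Adding a random polynomial of the hash value flips these directions according to a random Reed--Muller codeword. Hence the bias survives only if this codeword falls in a small Hamming ball.

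\subsection{Our Results on Samplable Sources}

Our main result answers Question~\ref{q:poly} for all constants $\ell<d$. Polynomial sources need no more entropy than affine ones, up to a constant factor.

\begin{theorem}[See Sections~\ref{sec:d-2} and~\ref{sec:d-1}]\label{thm:main}
For every $d\ge3$ there are $C,c>0$ such that the following holds for all $n$ and all $k\ge Cn^{1/(d-1)}$. With probability at least $1-2^{-n}$, a uniformly random degree-$d$ polynomial on $\F^n$ is an $\eps$-extractor
\begin{itemize}
\item[(a)] for all degree-$(d-2)$ sources of min-entropy at least $k$, with $\eps=2^{-ck\log(k^{d-1}/n)/\log k}$;
\item[(b)] for all degree-$(d-1)$ sources of min-entropy at least $k$, with $\eps=2^{-ck^{1/(d-1)}}$.
\end{itemize}
\end{theorem}

The error in (a) is always $2^{-\Omega(k/\log k)}$. It is $2^{-\Omega(k)}$ once $k\ge n^{1/(d-1)+\eta}$ for a constant $\eta>0$. Part (b) shows, for example, that a random cubic extracts from all quadratic sources of min-entropy $C\sqrt n$.

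Neither the entropy nor the range of degrees can be improved. The first item below is due to Cohen and Tal~\cite{CT}.

\begin{theorem}[See Section~\ref{sec:lower}]\label{thm:lower}
Fix $d\ge3$. Every degree-$d$ polynomial on $\F^n$ is constant
\begin{itemize}
\item on an affine source of min-entropy $\Omega(n^{1/(d-1)})$, and
\item on a degree-$d$ source of min-entropy $\Omega(n^{1/(d-2)})$.
\end{itemize}
\end{theorem}

For sources sampled by $\sigma\ge n$ gates of unbounded fan-in, the dispersers of~\cite{GGHNY} need min-entropy of order $\sigma^{2/(d-2)}$. By counting these sources more carefully, we obtain extractors for min-entropy $O(\sigma^{2/d})$ when $d\ge4$ (Theorem~\ref{thm:circuits}). This is optimal for even $d$ (Proposition~\ref{prop:circuits}).

\paragraph{Spread sources.}
A union bound based on Theorem~\ref{thm:intro-fixed} cannot prove Theorem~\ref{thm:main}. There are about $2^{nk^\ell}$ samplers on $k$ inputs, and the failure probability can be as large as $2^{-O(k^d)}$. We therefore keep track of the dimension $s$ of the linear span of the source. A source of dimension $s$ is described by $O(s(n+k^\ell))$ bits. If the source is \emph{spread}, meaning that subspaces of dimension much less than $s$ have little mass, we prove that the failure probability drops to $2^{-\Omega(sk^{d-1})}$. Comparing the two exponents gives the threshold $k^{d-1}\approx n$. The key step is that a random hash fiber of a spread polynomial source is again spread. This follows from the local correctability of Reed--Muller codes.

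\paragraph{Finding a spread piece.}
It remains to show that a polynomial which is biased on a source is also biased on a spread piece with a short description. If the source is not spread, then the sampler maps a dense set of inputs into a small subspace. The translates of this set cover the inputs evenly, so one of them inherits the bias. On each translate the sampler has lower degree modulo the small subspace, and this limits how often the step can be repeated.

For $\ell=d-1$, the description length and the tail exponent have the same order, so one more idea is needed. If the top-degree part of the sampler has low analytic rank, then it has a shorter description. If it has high rank, then a random polynomial of the sampler has a uniformly random top-degree part on most small subspaces of inputs.

\subsection{Remarks}

\paragraph{Punctured Reed--Muller codes.}
Theorem~\ref{thm:tail} allows signed weights, so it also bounds the correlation with a fixed function. In particular, puncture the degree-$d$ Reed--Muller code to any set $S$. Then at most a $2^{1-\binom{m}{\le d}}$ fraction of the codewords lie within relative distance $1/2-\eps$ of a given word, where $m=\lfloor\log(\eps^2|S|)\rfloor-9$.

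\paragraph{What remains open.}
The best error one could hope for in Theorem~\ref{thm:main} is $2^{-\Omega(k)}$. At the entropy threshold, (a) misses it by a factor $\log k$ in the exponent, and (b) by a polynomial factor. We also do not determine the dependence of $C$ on $d$, or the threshold for $\ell\ge d$. Finally, Theorem~\ref{thm:intro-fixed} is tight for collision entropy. For min-entropy, our examples have $\log(1/\eps)$ in place of $2\log(1/\eps)$.

\paragraph{Related Work.}
Linear hashing was brought to Question~\ref{q:fixed} in~\cite{AGMR}, where it is used to compare moments with those computed in~\cite{BHL}. Counting Reed--Muller codewords through their derivatives, as in Lemma~\ref{lem:weight}, is the method of Kaufman, Lovett, and Porat~\cite{KLP}, in the recursive form of Abbe, Shpilka, and Wigderson~\cite{ASW}. Sberlo and Shpilka~\cite{SS} used this method to bound the number of codewords with a given small bias for $d<n/2$. Their result is the closest precursor of Theorem~\ref{thm:intro-fixed} for the uniform distribution.

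Input reduction for polynomial sources is due to Chattopadhyay, Goodman, and Gurumukhani~\cite{CGG}, and analytic rank to Gowers and Wolf~\cite{GW}. Chandrasekaran, Goodman, and Zuckerman~\cite{CGZ} recently constructed extractors for quadratic sources of polylogarithmic min-entropy. Their goal is explicitness rather than low degree. Like our Section~\ref{sec:d-1}, their analysis splits into cases according to the entropy of derivatives of the sampler.

\section{Preliminaries}

Logarithms are base $2$ unless another base is shown, and entropy bounds $k$ are integers. ``Degree $d$'' means degree at most $d$, and $\Poly(n,d)$ is the space of degree-$d$ functions $\F^n\to\F$. The \emph{weight} of a function is the fraction of points where it equals $1$. A nonzero element of $\Poly(n,d)$ has weight at least $2^{-\min(n,d)}$. Every element of $\Poly(n,d)$ is determined by its values at the $\binom{n}{\le d}$ points with at most $d$ ones.

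\subsection{Sources and Extractors}

The min-entropy of $\X$ is $-\log\max_x\Pr[\X=x]$, and its collision entropy is $-\log\sum_x\Pr[\X=x]^2$. We write $\U_m$ for the uniform distribution on $\F^m$, and $\bias_\X(f)=\E(-1)^{f(\X)}$. A set in the subscript stands for the uniform distribution on it. A map is an $\eps$-extractor for $\X$ if its output is within statistical distance $\eps$ of uniform. For one output bit, this means $|\bias_\X(f)|\le2\eps$.

We use a simple form of the input reduction of~\cite{CGG}.

\begin{lemma}\label{lem:input}
Let $\X=P(\U_N)$ have min-entropy at least $k$, and let $m=\lfloor k/3\rfloor$. If $|\bias_{P(\phi(\U_m))}(f)|\le\eps$ for every affine $\phi:\F^m\to\F^N$ such that $P\circ\phi$ is injective, then $|\bias_\X(f)|\le\eps+2^{-m}$.
\end{lemma}
\begin{proof}
The values of a uniformly random affine map $\phi$ are uniform and pairwise independent. So $\X$ is the average of the sources $P(\phi(\U_m))$, and $P\circ\phi$ has a collision with probability at most $2^{2m-k}\le2^{-m}$.
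\end{proof}

A random subset $Z$ of a finite set $A$ is a \emph{$p$-sample} if the events $x\in Z$, for $x\in A$, are pairwise independent and have probability $p$.

\begin{fact}\label{fact:sample}
If $Z$ is a $p$-sample of $A$ and $a:A\to\mathbb R$, then $\sum_{x\in Z}a(x)$ has mean $p\sum_{x\in A}a(x)$ and variance at most $p\|a\|_2^2$, where $\|a\|_2^2=\sum_x a(x)^2$.
\end{fact}

\subsection{Derivatives and Cubes}

Let $\partial_hP(u)=P(u+h)+P(u)$. For $\omega\in\{0,1\}^j$ and $h=(h_1,\dots,h_j)\in(\F^m)^j$, let $\omega\cdot h=\sum_i\omega_ih_i$. Each derivative lowers the degree, so every degree-$\ell$ map $P:\F^m\to\F^n$ satisfies
\begin{equation}\label{eq:local}
P(u)=\sum_{\omega\in\{0,1\}^{\ell+1}\setminus\{0\}}P(u+\omega\cdot h)\;.
\end{equation}
The \emph{top form} $B_P(h_1,\dots,h_\ell)=\partial_{h_1}\cdots\partial_{h_\ell}P(u)$ is multilinear and does not depend on $u$. Its values at distinct standard basis vectors are the coefficients of the monomials of degree exactly $\ell$ in $P$.

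Both parts of the next fact are standard, and follow from $j$ applications of the Cauchy--Schwarz inequality.

\begin{fact}\label{fact:cubes}
A set of density $\alpha$ in $\F^m$ contains the cube $\{u+\omega\cdot h:\omega\in\{0,1\}^j\}$ for at least an $\alpha^{2^j}$ fraction of the pairs $(u,h)$. A set of density $\alpha$ in $(\F^m)^j$ contains the box $\prod_{i=1}^j\{h_i,h_i'\}$ for at least an $\alpha^{2^j}$ fraction of the pairs $(h,h')$.
\end{fact}

\section{A Tight Tail Bound for Fixed Sources}

In this section, we prove Theorem~\ref{thm:intro-fixed}. We begin with a count of low-weight polynomials that is valid for every degree.

\begin{lemma}\label{lem:weight}
Let $M,d\ge1$ and $K=\binom{M-1}{\le d-1}$. Let $N(\delta)$ be the number of $g\in\Poly(M,d)$ of weight at most $\delta$. Then $\log N(\delta)\le8\sqrt\delta\,K$ for all $0<\delta\le2^{-8}$.
\end{lemma}
\begin{proof}
Let $e=\min(M,d)$. If $\delta<2^{-e}$, then $N(\delta)=1$. So assume that $\delta\ge2^{-e}$, which gives $2\delta K\ge2\delta\cdot2^{e-1}\ge1$. Since $12\delta^2\le\delta/2$, we may assume by induction that the lemma holds for $12\delta^2$.

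Let $g$ have weight at most $\delta$. The identity $g(x)=\partial_ag(x)\,\partial_bg(x)$ fails only if at least two of $g(x)$, $g(x+a)$, $g(x+b)$ equal $1$. For uniform $x,a,b$, this has probability at most $3\delta^2$. By Markov's inequality, $g$ is within distance $6\delta^2$ of $\partial_ag\,\partial_bg$ for at least half of the pairs $(a,b)$. Fix a pair that works for at least $N(\delta)/2$ polynomials $g$.

If $a=0$, then $\partial_ag=0$. Otherwise $\partial_ag$ is invariant under translation by $a$, so it can be viewed as an element of $\Poly(M-1,d-1)$ of weight at most $2\delta$. The set of these elements is translation invariant. Hence a uniformly random one equals $1$ at any given point with probability at most $2\delta$. It is also determined by its values at $K$ points. By subadditivity of entropy, there are at most $2^{H(2\delta)K}$ possibilities for $\partial_ag$, where $H(x)\le2\sqrt x$ is the binary entropy function. The same holds for $\partial_bg$.

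If two of our polynomials share both derivatives, then their sum has weight at most $12\delta^2$. Therefore,
\[
\log N(\delta)\le1+2H(2\delta)K+\log N(12\delta^2)\le\bigl(2\delta+4\sqrt{2\delta}+8\sqrt{12}\,\delta\bigr)K\le8\sqrt\delta\,K\;,
\]
where the last step uses $\delta\le\sqrt\delta/16$.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $n,d\ge1$ and $m\ge0$ be integers, and let $a:\F^n\to\mathbb R$ be nonzero. Then
\[
\Pr_{f\in\Poly(n,d)}\left[\Bigl|\sum_xa(x)(-1)^{f(x)}\Bigr|\ge2^{(m+11)/2}\|a\|_2\right]\le2^{1-\binom{m}{\le d}}\;.
\]
\end{theorem}
\begin{proof}
Call $f$ \emph{bad} if $\sum_xa(x)(-1)^{f(x)}\ge2^{(m+11)/2}\|a\|_2$, and let $p$ be the probability that $f$ is bad. By the symmetry $f\mapsto f+1$, it suffices to prove that $p\le2^{-\binom{m}{\le d}}$.

Let $M=m+1$. Choose $f_0\in\Poly(n,d)$, $g\in\Poly(M,d)$, and an affine map $L:\F^n\to\F^M$ uniformly and independently. Then $f=f_0+g\circ L$ is uniform in $\Poly(n,d)$ and independent of $L$. For $y\in\F^M$, let
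\[
b_y(f)=\sum_{x:\,L(x)=y}a(x)(-1)^{f(x)}\;.
\]
Let $\mathcal E$ be the event that $b_y(f)>0$ for all but at most a $2^{-9}$ fraction of the points $y$.

First fix a bad $f$. Each fiber of $L$ is a $2^{-M}$-sample of $\F^n$. By Fact~\ref{fact:sample} and Chebyshev's inequality, $\Pr_L[b_y(f)\le0]\le2^M/2^{m+11}=2^{-10}$ for every $y$. By Markov's inequality, $\mathcal E$ holds with probability at least $1/2$ over $L$. Thus $\Pr[\mathcal E]\ge p/2$.

Now fix $f_0$ and $L$ instead. We have $b_y(f)=(-1)^{g(y)}b_y(f_0)$, so any two choices of $g$ satisfying $\mathcal E$ are within distance $2^{-8}$. By Lemma~\ref{lem:weight}, there are at most $\lfloor2^{K/2}\rfloor\le2^{K-1}$ such choices, where $K=\binom{m}{\le d-1}$. Hence
\[
p\le2\Pr[\mathcal E]\le2^{\binom{m}{\le d-1}-\binom{m+1}{\le d}}=2^{-\binom{m}{\le d}}\;.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:fixed}
Let $\X$ have collision entropy at least $k$, and let $m=\lfloor k-2\log(1/\eps)\rfloor-9\ge0$. A uniform $f\in\Poly(n,d)$ fails to be an $\eps$-extractor for $\X$ with probability at most $2^{1-\binom{m}{\le d}}$. For $1\le t\le m$, a tuple of $t$ independent uniform polynomials fails with probability at most $2^{t+1-\binom{m-t}{\le d}}$.
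\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:tail} to $a(x)=\Pr[\X=x]$, for which $2^{(m+11)/2}\|a\|_2\le2\eps$. For a tuple, apply it with $m-t$ to each nonzero linear combination of the polynomials. If all of these have bias at most $2^{1-t/2}\eps$ in absolute value, then the output is $\eps$-close to uniform by the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $d\ge1$, $k\le n-2$, $\eps\le1/4$, and $m'=\lceil k-2\log(1/\eps)\rceil+5\ge0$. There is a source of collision entropy at least $k$ for which a uniform $f\in\Poly(n,d)$ fails to be an $\eps$-extractor with probability at least $2^{-\binom{m'}{\le d}}$. The same holds for min-entropy with $m'=\lceil k-\log(1/\eps)\rceil+2$.
\end{proposition}
\begin{proof}
Let $V$ be an $m'$-dimensional subspace of $\{x_n=0\}$. Let $\X$ be uniform on $V$ with probability $4\eps$, and uniform on $\{x_n=1\}$ otherwise. For the first choice of $m'$, the collision probability is at most $16\eps^22^{-m'}+2^{1-n}\le2^{-k}$. For the second, every point has probability at most $2^{-k}$. The polynomial $f$ is constant on $V$ with probability $2^{1-\binom{m'}{\le d}}$. In that case, at least one of $f$ and $f+x_n$ has bias at least $4\eps$ in absolute value.
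\end{proof}

\section{A Stronger Tail Bound for Spread Sources}\label{sec:spread}

In this section, we show that the failure probability is smaller for polynomial sources that stay away from low-dimensional subspaces. From now on $d\ge3$ is fixed, and implicit constants may depend on $d$. For $1\le\ell<d$, we put
\[
q=2^{\ell+1}\qquad\text{and}\qquad\gamma=\frac1{8q}\;.
\]
We let $\beta_*$ be a sufficiently large constant depending on $d$.

\begin{definition}[Spread pairs]
Let $P:\F^m\to\F^n$ and $A\subseteq\F^m$. The pair $(P,A)$ is \emph{$(s,\beta)$-spread} if $A\ne\emptyset$ and $|A\cap P^{-1}(W)|\le2^{-\beta}|A|$ for every linear subspace $W$ of dimension at most $s$.
\end{definition}

The next lemma says that sampling preserves this property. A union bound over $W$ is not available, since the sample is only pairwise independent. We use~\eqref{eq:local} instead.

\begin{lemma}\label{lem:fiber}
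Let $P:\F^m\to\F^n$ have degree $\ell$, and let $|A|\ge2^{(1-\gamma)m}$. Suppose that $(P,A)$ is $(s,\beta)$-spread, where $\beta_*\le\beta\le\gamma m$. If $Z$ is a $p$-sample of $A$ with $p\ge2^{-\gamma m}$, then $(P,Z)$ is $(s/q,\beta/(4q))$-spread with probability at least $0.98$.
\end{lemma}
\begin{proof}
Suppose not. For each $Z$, choose a subspace $W_Z$ of dimension at most $s/q$ that maximizes the size of $Z^*=Z\cap P^{-1}(W_Z)$. Since $m\ge\beta_*$ is large, Chebyshev's inequality gives $|Z|\ge p|A|/2$ with probability at least $0.99$. Hence
\[
\E|Z^*|\ge0.01\cdot2^{-\beta/(4q)}\cdot p|A|/2\ge2\theta p|A|\;,\qquad\text{where }\theta=2^{-\beta/(4q)-9}\;.
\]
Every point lies in $Z^*$ with probability at most $p$. So the set $A'=\{u\in A:\Pr[u\in Z^*]\ge\theta p\}$ has size at least $\theta|A|$.

Let $\omega$ range over the $q-1$ nonzero elements of $\{0,1\}^{\ell+1}$. For $u\in A'$, define
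\[
\mathcal C_u=\{h\in(\F^m)^{\ell+1}:u+\omega\cdot h\in A'\text{ for all }\omega\}\;.
\]
Let $\alpha=\theta2^{-\gamma m-1}$, and call $u\in A'$ \emph{rich} if $|\mathcal C_u|\ge\alpha^q2^{m(\ell+1)}$. At least half of the points of $A'$ are rich. Otherwise the other points would form a set of density at least $\alpha$, and by Fact~\ref{fact:cubes} one of them would be rich. We have $\alpha^q\ge2^{-3m/8-10q}$ and $p^{2q}\ge2^{-m/4}$, so every rich $u$ satisfies
\begin{equation}\label{eq:rich}
|\mathcal C_u|\,p^{2(q-1)}\ge q\,2^{m\ell}\;.
\end{equation}

Take independent copies $Z_\omega$ of $Z$, and let $W=\sum_\omega W_{Z_\omega}$. Then $\dim W\le s$. Fix a rich $u$, and let $Y$ count the $h\in\mathcal C_u$ such that $u+\omega\cdot h\in Z_\omega^*$ for all $\omega$. If $Y>0$, then $P(u)\in W$ by~\eqref{eq:local}.

By the definition of $A'$, we have $\E Y\ge|\mathcal C_u|(\theta p)^{q-1}$. For each $h$, at most $q2^{m\ell}$ tuples $h'$ satisfy $\omega\cdot h'=\omega\cdot h$ for some $\omega$. For any other $h'$, pairwise independence shows that both $h$ and $h'$ are counted with probability at most $p^{2(q-1)}$. By~\eqref{eq:rich},
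\[
\E Y^2\le|\mathcal C_u|^2p^{2(q-1)}+|\mathcal C_u|\,q2^{m\ell}\le2|\mathcal C_u|^2p^{2(q-1)}\;.
\]
Thus $\Pr[Y>0]\ge(\E Y)^2/\E Y^2\ge\theta^{2q-2}/2$. Summing over the rich points gives
\[
\E|A\cap P^{-1}(W)|\ge\theta^{2q-1}|A|/4\ge\theta^{2q}|A|=2^{-\beta/2-18q}|A|>2^{-\beta}|A|\;.
\]
This contradicts the assumption that $(P,A)$ is $(s,\beta)$-spread.
\end{proof}

\begin{theorem}\label{thm:spread}
There is $c_0=c_0(d)\in(0,1]$ with the following property. Let $P:\F^m\to\F^n$ have degree $\ell$ and be injective on a set $A$ with $|A|\ge2^{(1-\gamma)m}$. Suppose that $(P,A)$ is $(s,\beta)$-spread, where $s\ge2q$ and $\beta_*\le\beta\le\gamma m$. Then
\[
\Pr_{f\in\Poly(n,d)}\left[|\bias_{P(A)}(f)|\ge2^{-c_0\beta}\right]\le2^{-c_0sm^{d-1}}\;.
\]
\end{theorem}
\begin{proof}
Appending the constant coordinate $1$ to $P$ preserves the hypotheses and the distribution of $f\circ P$. So we may assume that $P$ never takes the value $0$. Let
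\[
b=\lfloor\beta/(8q)\rfloor\ge16\;,\qquad r=\lfloor\gamma m/2\rfloor\ge b\;,\qquad J=\lfloor r/b\rfloor\;,
\]
and let $t\ge2$ be the largest even integer that is at most $s/q$.

Choose independent uniform linear maps $L_0:\F^n\to\F^r$ and $L_1,\dots,L_J:\F^n\to\F^b$. Let $I$ be the set of pairs $(S,j)$ with $S\subseteq\{1,\dots,r\}$, $|S|=d-2$, and $1\le j\le J$. Writing $1_S$ for the indicator vector of $S$, define
\[
Z_{S,j}=\{u\in A:L_0P(u)=1_S,\text{ and }L_iP(u)=0\text{ for all }i\notin\{0,j\}\}\;.
\]
Two distinct nonzero vectors over $\F$ are linearly independent. So $Z_{S,j}$ is a $p$-sample of $A$ with $p=2^{-r-(J-1)b}\ge2^{-\gamma m}$. Note that it does not depend on $L_j$.

\paragraph{Regular indices.}
If $Z_{S,j}\ne\emptyset$, let $x_1,\dots,x_t$ be independent uniform points of $P(Z_{S,j})$, and put
\[
\pi_{S,j}=\Pr_{x_1,\dots,x_t}\Bigl[L_j\sum_{i=1}^tx_ix_i^{\mathsf T}=0\Bigr]\;.
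\]
Call $(S,j)$ \emph{regular} if $Z_{S,j}\ne\emptyset$ and $\pi_{S,j}\le2^{-(b-4)t}$. This depends only on the linear maps.

By Lemma~\ref{lem:fiber}, $(P,Z_{S,j})$ is $(t,2b)$-spread with probability at least $0.98$. Fix such a set $Z_{S,j}$. Let $\nu$ be the number of $i$ for which $x_i\in\Span(x_1,\dots,x_{i-1})$. Each of these events has probability at most $2^{-2b}$ given the earlier points, so $\E2^{2b\nu}\le2^t$. The matrix $X$ with columns $x_1,\dots,x_t$ has rank $t-\nu$. By Sylvester's rank inequality, $XX^{\mathsf T}=\sum_ix_ix_i^{\mathsf T}$ has rank at least $t-2\nu$. Hence
\[
\E_{L_j}\pi_{S,j}=\E\,2^{-b\rank(XX^{\mathsf T})}\le2^{-(b-1)t}\;.
\]
By Markov's inequality, each index is regular with probability at least $0.98-2^{-3t}\ge0.96$.

\paragraph{Biased indices.}
Call $(S,j)$ \emph{biased} if $Z_{S,j}\ne\emptyset$ and $|\bias_{P(Z_{S,j})}(f)|\ge2^{-b/2}$. Call $f$ \emph{bad} if $|\bias_{P(A)}(f)|\ge2^{2-b/2}$, and fix a bad $f$. By Fact~\ref{fact:sample} and Chebyshev's inequality, except with probability $2^b/(p|A|)\le0.01$ we have
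\[
|Z_{S,j}|\le2p|A|\qquad\text{and}\qquad\Bigl|\sum_{u\in Z_{S,j}}(-1)^{f(P(u))}\Bigr|\ge2^{1-b/2}p|A|\;.
\]
So each index is both regular and biased with probability at least $0.95$. Let $\mathcal E$ be the event that at least half of the indices are both regular and biased. For uniform $f$ independent of the linear maps, Markov's inequality gives $\Pr[\mathcal E]\ge\Pr[f\text{ is bad}]/2$.

\paragraph{Independence between the indices.}
We may generate $f$ as
\[
f(x)=f_0(x)+\sum_{(S,j)\in I}\langle L_jx,M_{S,j}x\rangle\prod_{i\in S}(L_0x)_i\;,
\]
where $f_0\in\Poly(n,d)$ and the matrices $M_{S,j}\in\F^{b\times n}$ are uniform and independent of everything else. On $P(Z_{S,j})$, this formula reduces to $f(x)=f_0(x)+\langle L_jx,M_{S,j}x\rangle$.

Fix $f_0$ and the linear maps. The events that the different indices are biased are now independent. For a regular index, expanding the $t$-th power gives
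\[
\E_{M_{S,j}}\bigl[\bias_{P(Z_{S,j})}(f)^t\bigr]
=\E_{x_1,\dots,x_t}\Bigl[(-1)^{\sum_if_0(x_i)}\,\mathbf 1\Bigl\{L_j\sum_ix_ix_i^{\mathsf T}=0\Bigr\}\Bigr]\le\pi_{S,j}\;.
\]
Since $t$ is even, a regular index is biased with probability at most $2^{bt/2-(b-4)t}\le2^{-bt/4}$. A union bound over subsets of $I$ gives $\Pr[\mathcal E]\le2^{|I|-bt|I|/8}$. As $bt\ge32$, we conclude that
\[
\Pr[f\text{ is bad}]\le2^{-bt|I|/16}\;.
\]
Finally, $bt|I|=t\cdot bJ\cdot\binom{r}{d-2}=\Omega(sm^{d-1})$ and $b/2-2=\Omega(\beta)$.
\end{proof}

In the language of~\cite{GGHNY}, Theorem~\ref{thm:spread} implies that the Hilbert function of $P(A)$ in degree $d$ is $\Omega(sm^{d-1})$. The size of $P(A)$ alone gives only $\Omega(m^d)$.

\section{Spread Pieces of Polynomial Sources}\label{sec:pieces}

In this section, we show that a biased polynomial source has a biased spread piece with a short description. We then take a union bound over these pieces.

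For a degree-$\ell$ map $P:\F^m\to\F^n$, let $\Lambda(P)\subseteq\Poly(m,\ell)$ be the span of all translates $u\mapsto P_i(u+h)$ of its coordinates. A \emph{cell} of $P$ is a nonempty set of the form $\{u:g(u)=0\text{ for all }g\in\Lambda'\}$, where $\Lambda'\subseteq\Lambda(P)$. Cells are closed under translations and nonempty intersections. The preimage of a linear subspace under $P$ is a cell if it is nonempty. For $R\ge4$, put
\begin{equation}\label{eq:T}
T=(\ell+1)\left(1+\log_{R/2}\binom{m}{\le\ell}\right).
\end{equation}

\begin{lemma}\label{lem:cell}
Let $P:\F^m\to\F^n$ be injective and of degree $\ell$. Let $R\ge4$ and $0<\beta_0<m/3^T$. Suppose that $\psi:\F^m\to(-\infty,1]$ has mean at least $2^{-\beta_0}$. Then $P$ has a cell $A$ such that $\E[1_A\psi]\ge2^{-3^T\beta_0}$ and $(P,A)$ is $(s/R^{\ell+1},\beta_0)$-spread, where $s=\dim\Span P(A)$.
\end{lemma}
\begin{proof}
For $0\le j\le\ell+1$, let $s_j(A)$ be the least dimension of a subspace $W$ such that $P$ agrees on $A$, modulo $W$, with a polynomial map of degree less than $j$. For $j=0$ this map is required to be zero. Thus $s_0(A)=\dim\Span P(A)$ and $s_{\ell+1}(A)=0$. Each $s_j(A)$ is at most $\binom{m}{\le\ell}$, and it cannot increase when $A$ shrinks.

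We maintain a cell $A$ and a number $\beta\ge\beta_0$ with $\E[1_A\psi]\ge2^{-\beta}$, starting from $A=\F^m$ and $\beta=\beta_0$. Since $\psi\le1$, the density of $A$ is at least $2^{-\beta}$. As long as $\beta<m$, injectivity gives $s_0(A)\ge1$.

Suppose that $(P,A)$ is not $(s_0(A)/R^{\ell+1},\beta_0)$-spread. Then there is a subspace $W'$ of dimension at most $s_0(A)/R^{\ell+1}$ such that $A'=A\cap P^{-1}(W')$ has density at least $2^{-2\beta}$. Let $A_h=A\cap(A'+h)$. For uniform $h$,
\[
\E_h\,\E[1_{A_h}\psi]=2^{-m}|A'|\cdot\E[1_A\psi]\ge2^{-3\beta}\;.
\]
Choose $h$ with $\E[1_{A_h}\psi]\ge2^{-3\beta}$. Then $A_h$ is a cell, and we continue with $(A_h,3\beta)$ in place of $(A,\beta)$.

To measure progress, let $j\le\ell$ be the least index with $s_{j+1}(A)\le s_j(A)/R$. By minimality, $s_j(A)\ge s_0(A)/R^\ell>0$. Choose a degree-$j$ map $Q$ and a subspace $W$ of dimension $s_{j+1}(A)$ with $P\equiv Q\pmod W$ on $A$. If $u\in A_h$, then $u+h\in A'$, so $Q(u+h)\in W+W'$. Consequently,
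\[
P(u)\equiv Q(u)\equiv\partial_hQ(u)\pmod{W+W'}\qquad\text{for all }u\in A_h\;.
\]
The map $\partial_hQ$ has degree less than $j$, and is zero if $j=0$. Hence
\[
s_j(A_h)\le\dim W+\dim W'\le2s_j(A)/R\;.
\]
So each step divides a positive one among the integers $s_0,\dots,s_\ell$ by at least $R/2$, and increases none of them. There can be at most $T$ steps, and $\beta\le3^T\beta_0<m$ holds throughout.
\end{proof}

Each step of Lemma~\ref{lem:cell} triples $\beta$, so the lemma is efficient only when $R$ is large. The next lemma improves the ratio between the dimensions at a smaller cost. Its pieces need not be cells, but they are determined by the pair from which they are cut.

\begin{lemma}\label{lem:partition}
Let $Q:\F^m\to\F^s$ with $s\ge1$, and let $(Q,A)$ be $(s_*,\beta_0)$-spread with $s_*\ge0$. Let $\rho\ge2$ and $\beta_1>0$ satisfy $\beta_1(2+\log_\rho s)<\beta_0$. Then all but at most a $2^{-\beta_1}$ fraction of $A$ can be partitioned into pieces $A_i$ such that $v_i=\dim\Span Q(A_i)$ exceeds $s_*$, and $(Q,A_i)$ is $(v_i/\rho,\beta_1)$-spread.
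\end{lemma}
\begin{proof}
While more than $2^{-\beta_1}|A|$ points are uncovered, we find a new piece as follows. Start from the set of uncovered points. If the current set is not spread as required, intersect it with the preimage of a violating subspace. This divides the dimension by at least $\rho$, and the size by at most $2^{\beta_1}$.

After $j\le1+\log_\rho s$ such steps, the set has more than $2^{-\beta_0}|A|$ points. Its dimension therefore exceeds $s_*$, and in particular is at least $1$. The dimension is also at most $s/\rho^j$. So the process stops within $\log_\rho s$ steps, at a piece of the required kind.
\end{proof}

We now combine the two lemmas with Theorem~\ref{thm:spread}. Let $\mathcal F$ be a family of injective degree-$\ell$ maps $\F^m\to\F^n$. A map is \emph{derived from $\mathcal F$} if there is $P\in\mathcal F$ such that all its coordinates lie in $\Lambda(P)$. For $\Gamma\ge1$, we say that $\mathcal F$ has \emph{description rate $\Gamma$} if at most $2^{s\Gamma}$ maps $\F^m\to\F^{s+m}$ are derived from $\mathcal F$, for every integer $s$ with $m/2\le s\le n$.

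\begin{proposition}\label{prop:union}
Let $\mathcal F$ have description rate $\Gamma$. Let $R\ge4$ and $2\le\rho\le m/(4q)$, define $T$ by~\eqref{eq:T}, and put
\[
\beta_0=\frac{\gamma m}{2\cdot3^T}\;,\qquad\beta_1=\frac{\beta_0}{3+\log_\rho\binom{m}{\le\ell}}\;.
\]
Suppose that $\beta_1\ge\beta_*$ and
\begin{equation}\label{eq:budget}
2\rho\,(R^{\ell+1}\Gamma+n+3)\le c_0m^{d-1}\;.
\end{equation}
Then, with probability at least $1-2^{-mn/2}$, a uniform $f\in\Poly(n,d)$ satisfies $|\bias_{P(\U_m)}(f)|<2^{2-c_0\beta_1}$ for all $P\in\mathcal F$.
\end{proposition}
\begin{proof}
Let $\eps=2^{-c_0\beta_1}$. A \emph{model} is a map $(Q,G):\F^m\to\F^s\times\F^m$ derived from $\mathcal F$, with $m/2\le s\le\min(n,\binom{m}{\le\ell})$, such that:
\begin{itemize}
\item the set $A=G^{-1}(0)$ has density at least $2^{-\gamma m/2}$;
\item $Q$ is injective on $A$, and $(Q,A)$ is $(s/R^{\ell+1},\beta_0)$-spread.
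\end{itemize}
For each model, fix one partition given by Lemma~\ref{lem:partition}. A \emph{witness} consists of a model, one of its pieces $A_i$, and an injective linear map $\iota:\Span Q(A_i)\to\F^n$. Its \emph{dimension} is $v=\dim\Span Q(A_i)$. It \emph{catches} $f$ if $|\bias_{\iota Q(A_i)}(f)|\ge\eps$.

\paragraph{Few polynomials are caught.}
The proof of Lemma~\ref{lem:partition} gives $|A_i|\ge2^{-\beta_0}|A|\ge2^{(1-\gamma)m}$. By injectivity, $v\ge m/2$, so $v/\rho\ge2q$. Extend $\iota$ linearly to $\F^s$ in any way. Then $\iota Q$ has degree $\ell$, it is injective on $A_i$, and $(\iota Q,A_i)$ is $(v/\rho,\beta_1)$-spread. By Theorem~\ref{thm:spread}, the witness catches $f$ with probability at most $2^{-c_0vm^{d-1}/\rho}$.

A witness of dimension $v$ has $s<R^{\ell+1}v$. There are at most $2^{1+R^{\ell+1}v\Gamma}$ choices for its model, $2^m$ for its piece, and $2^{vn}$ for $\iota$. Since $m+1\le3v$, the total is at most $2^{v(R^{\ell+1}\Gamma+n+3)}$. By~\eqref{eq:budget}, the probability that some witness catches $f$ is at most
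\[
\sum_{v\ge m/2}2^{-v(n+3)}\le2^{-mn/2}\;.
\]

\paragraph{Every biased polynomial is caught.}
Suppose that $|\bias_{P(\U_m)}(f)|\ge4\eps$ for some $P\in\mathcal F$. For a suitable sign, $\psi=\pm(-1)^{f\circ P}-2\eps$ has mean at least $2\eps\ge2^{-\beta_0}$. Let $A$ and $s$ be given by Lemma~\ref{lem:cell}. Then $A$ has density at least $2^{-\gamma m/2}$, and $|\bias_{P(A)}(f)|\ge2\eps$. Also, $m/2\le s\le\min(n,\binom{m}{\le\ell})$.

Take $m$ random linear combinations of the equations defining $A$. A point outside $A$ satisfies all of them with probability $2^{-m}$, and there are fewer than $2^m$ such points. So $A=G^{-1}(0)$ for some $G:\F^m\to\F^m$ with coordinates in $\Lambda(P)$.

Let $Q$ be $P$ followed by a linear map $\F^n\to\F^s$ that is bijective on $\Span P(A)$. Then $(Q,G)$ is a model, and $P=\iota Q$ on $A$ for an injective linear map $\iota$. The pieces of this model miss at most a $2^{-\beta_1}\le\eps$ fraction of $A$. So some piece has $|\bias_{P(A_i)}(f)|\ge\eps$, and restricting $\iota$ to $\Span Q(A_i)$ gives a witness that catches $f$.
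\end{proof}

\section{Extractors for Polynomial and Circuit Sources}

In this section, we prove Theorem~\ref{thm:main} and then treat circuit sources. Throughout, $m=\lfloor k/3\rfloor$. By Lemma~\ref{lem:input}, it suffices to handle injective samplers on $\F^m$, at the cost of adding $2^{-m}$ to the bias. In Theorem~\ref{thm:main}, taking $C$ large makes both $m$ and $m^{d-1}/n$ larger than any given constant.

\subsection{Sources of Degree \texorpdfstring{$d-2$}{d-2}}\label{sec:d-2}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\ell=d-2$, and let $\mathcal F$ consist of all injective degree-$\ell$ maps. Since $s+m\le3s$ for $s\ge m/2$, this family has description rate $\Gamma=3\binom{m}{\le\ell}$. Choose
\[
R=m^{1/(2\ell+2)}\;,\qquad\rho=\min\left(m^{1/4},\frac{c_0m^{d-1}}{16n}\right).
\]
Then $2\rho R^{\ell+1}\Gamma=O(m^{d-5/4})$ and $2\rho(n+3)\le c_0m^{d-1}/2$, so~\eqref{eq:budget} holds. Moreover, $T=O(1)$ and $\log\rho=\Omega(\log(k^{d-1}/n))$. Therefore,
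\[
\beta_1=\Omega\left(\frac{k\log(k^{d-1}/n)}{\log k}\right).
\]
Proposition~\ref{prop:union} gives the claimed error, with failure probability at most $2^{-mn/2}$.
\end{proof}

\subsection{Sources of Degree \texorpdfstring{$d-1$}{d-1}}\label{sec:d-1}

Now let $\ell=d-1\ge2$. The \emph{analytic rank} of a degree-$\ell$ map $P$ on $\F^m$ is
\[
\ar(P)=-\log\Pr_{h_1,\dots,h_\ell}[B_P(h_1,\dots,h_\ell)=0]\;.
\]
We first show that there are few maps of low rank.

\begin{lemma}\label{lem:lowrank}
Let $m$ be large, and let $N\ge m$ and $1\le\kappa\le m/4$ be integers. There are at most $2^{N^2+O(\kappa Nm^{\ell-1})}$ degree-$\ell$ maps $P:\F^m\to\F^N$ with $\ar(P)\le\kappa$.
\end{lemma}
\begin{proof}
For $\lambda\in\F^N$, view $\langle\lambda,B_P\rangle$ as an element of $\Poly(\ell m,\ell)$. Its bias on uniform inputs, averaged over $\lambda$, equals $\Pr[B_P=0]\ge2^{-\kappa}$. So at least a $2^{-\kappa-1}$ fraction of the $\lambda$ give bias at least $2^{-\kappa-1}$. These $\lambda$ span a space of dimension at least $N-\kappa-1$. After one of at most $2^{N^2}$ changes of basis in $\F^N$, the first $N-\kappa-1$ coordinates of $P$ therefore have top forms of bias at least $2^{-\kappa-1}$.

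By Theorem~\ref{thm:tail} with constant weights, the number of such forms is at most
\[
2^{1+\binom{\ell m}{\le\ell}-\binom{\ell m-2\kappa-13}{\le\ell}}=2^{O(\kappa m^{\ell-1})}\;.
\]
Each form is the top form of at most $2^{O(m^{\ell-1})}$ polynomials. The last $\kappa+1$ coordinates can be chosen in $2^{O(\kappa m^\ell)}$ ways, and $m\le N$.
\end{proof}

Maps of high rank can be handled directly.

\begin{lemma}\label{lem:highrank}
Suppose that $\kappa^{d-1}/n$ exceeds a sufficiently large constant. With probability at least $1-2^{-2n}$, a uniform $f\in\Poly(n,d)$ satisfies $|\bias_{P(\U_m)}(f)|\le2^{-\Omega(\kappa^{1/\ell})}$ for every degree-$\ell$ map $P:\F^m\to\F^n$ with $\ar(P)\ge\kappa$.
\end{lemma}
\begin{proof}
Let $r$ be the largest integer with $\binom r\ell\le\kappa/q$, so that $r=\Theta(\kappa^{1/\ell})$. Call a degree-$\ell$ map $Q:\F^r\to\F^n$ \emph{full} if the coefficient vectors of its $\binom r\ell$ monomials of degree exactly $\ell$ are linearly independent.

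\paragraph{Most restrictions are full.}
Let $\ar(P)\ge\kappa$, and let $\phi(y)=u+\sum_{i=1}^ry_ih_i$ be a uniform affine map into $\F^m$. For $|S|=\ell$, the coefficient of $\prod_{i\in S}y_i$ in $P\circ\phi$ is $B_P(h_S)$, where $h_S=(h_i)_{i\in S}$.

Let $\mathcal S$ be a nonempty family of $\ell$-sets. Pick $S_0\in\mathcal S$, and fix $h_i$ for all $i\notin S_0$. Let $\alpha$ be the density of the set of $h_{S_0}$ satisfying $\sum_{S\in\mathcal S}B_P(h_S)=0$. Suppose that this set contains a box $\prod_{i\in S_0}\{h_i,h_i'\}$, and sum the equation over its $2^\ell$ vertices. Each term with $S\ne S_0$ omits a variable of $S_0$, and so cancels. What remains is $B_P((h_i+h_i')_{i\in S_0})=0$. By Fact~\ref{fact:cubes}, $\alpha^{2^\ell}\le2^{-\kappa}$, that is, $\alpha\le2^{-2\kappa/q}$.

There are at most $2^{\kappa/q}$ families $\mathcal S$. So $P\circ\phi$ is full except with probability $2^{-\kappa/q}$.

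\paragraph{Extracting from full maps.}
If $Q$ is full, then for each $\ell$-set $S$, some linear combination of its coordinates equals $\prod_{i\in S}y_i$ plus terms of lower degree. Multiplying $d$ of these gives any monomial of degree exactly $d\ell$, plus terms of lower degree. Hence $f\circ Q$ is uniform in a subspace of $\Poly(r,d\ell)$ of codimension at most $\binom{r}{\le d\ell-1}$. By Theorem~\ref{thm:tail},
\[
\Pr_f\left[|\bias_{Q(\U_r)}(f)|\ge2^{-r/4}\right]\le2^{\binom{r}{\le d\ell-1}+1-\binom{\lfloor r/2\rfloor-11}{\le d\ell}}=2^{-\Omega(\kappa^d)}\;.
\]
There are at most $2^{n\binom{r}{\le\ell}}=2^{O(n\kappa)}$ maps $Q$. By the assumption on $\kappa$, with probability at least $1-2^{-2n}$ the bias is below $2^{-r/4}$ for all full $Q$. In that case, averaging over $\phi$ gives $|\bias_{P(\U_m)}(f)|\le2^{-r/4}+2^{-\kappa/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
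Let $\rho=2$. Choose the constant $R$ so large that $3^T\le m^{1/4}$ for all large $m$. Then $\beta_1=\Omega(m^{3/4}/\log m)$, so $\beta_1\ge\sqrt m$ for large $m$. Let $\kappa=\lfloor\delta m\rfloor$ for a constant $\delta\in(0,1/4)$ chosen below. Let $\mathcal F$ consist of the injective degree-$\ell$ maps with $\ar(P)\le\kappa$.

Translation does not change top forms. So if the coordinates of a map lie in $\Lambda(P)$, then its top form vanishes wherever $B_P$ does. Every map derived from $\mathcal F$ therefore has analytic rank at most $\kappa$. For $m/2\le s\le n$, apply Lemma~\ref{lem:lowrank} with $N=s+m\le3s$. It shows that $\mathcal F$ has description rate
\[
\Gamma=9n+O(\delta m^{d-1})\;,
\]
where the implicit constant does not depend on $\delta$. Taking first $\delta$ small and then $C$ large, we obtain~\eqref{eq:budget} and the hypothesis of Lemma~\ref{lem:highrank}.

Proposition~\ref{prop:union} bounds the bias by $2^{-\Omega(\sqrt m)}$ for the maps in $\mathcal F$. Lemma~\ref{lem:highrank} bounds it by $2^{-\Omega(m^{1/(d-1)})}$ for all other injective maps. This gives the claimed error. The failure probabilities in (a) and (b) add up to at most $2\cdot2^{-mn/2}+2^{-2n}\le2^{-n}$.
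\end{proof}

\subsection{Circuit Sources}

Following~\cite{GGHNY}, a size-$\sigma$ circuit source is sampled by a circuit with $\sigma$ AND, OR, XOR, and NOT gates. The fan-in, the depth, and the number of inputs are unrestricted. The gain in the next theorem comes from the counting alone, and the fixed-source bound of~\cite{AGMR} would also suffice for it.

\begin{theorem}\label{thm:circuits}
For every $d\ge4$ there is $C>0$ such that the following holds for $\sigma\ge n$ and $k\ge C\sigma^{2/d}$. With probability at least $1-2^{-n}$, a uniform $f\in\Poly(n,d)$ is a $2^{-\Omega(k)}$-extractor for all size-$\sigma$ circuit sources of min-entropy at least $k$.
\end{theorem}
\begin{proof}
We count the maps obtained by composing a circuit with an affine map on $\F^m$. The inputs feeding an XOR or NOT gate contribute one affine function. Those feeding an AND or OR gate contribute the indicator of a possibly empty affine subspace, or its complement. So each gate is described by $O(m^2)$ bits, together with $\sigma$ bits for the wires from other gates. Each output is a gate or an affine function. In total there are $2^{O(\sigma^2+\sigma m^2)}$ maps.

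For each injective one, Corollary~\ref{cor:fixed} with $\eps=2^{-m/4}$ gives failure probability $2^{-\Omega(m^d)}$. We have $m^{d-2}\ge m^{d/2}$, and $m^{d/2}/\sigma$ is as large as we wish. A union bound and Lemma~\ref{lem:input} complete the proof.
\end{proof}

\section{Lower Bounds on the Entropy}\label{sec:lower}

In this section, we show that our entropy requirements are optimal. We use a theorem of Cohen and Tal, and recall a proof because we need to prescribe a point of the subspace.

\begin{lemma}[\cite{CT}]\label{lem:CT}
Fix $e\ge2$. For every $g\in\Poly(n,e)$ and $x_0\in\F^n$, the polynomial $g$ is constant on an affine subspace through $x_0$ of dimension $\Omega(n^{1/(e-1)})$.
\end{lemma}
\begin{proof}
Let $V$ be a maximal subspace such that $g$ is constant on $x_0+V$, and let $h_1,\dots,h_r$ be a basis of $V$. Write $\partial_S$ for the composition of the $\partial_{h_i}$ with $i\in S$. Consider the equations $\partial_Sg(x_0+v)=\partial_Sg(x_0)$, with $v$ in a fixed complement of $V$. They have degree at most $e$, they hold identically when $|S|\ge e$, and $v=0$ solves them. If $n-r>e\binom{r}{\le e-1}$, then the Chevalley--Warning theorem gives a nonzero solution $v$. Then $g$ is constant on $x_0+\Span(V,v)$, contradicting maximality. So $n\le r+e\binom{r}{\le e-1}$.
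\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first item is Lemma~\ref{lem:CT}. For the second, we may assume that $f$ depends on its first variable. Write $f(x_1,x')=f_0(x')+x_1f_1(x')$, where $f_1$ is nonzero and has degree $d-1$. By Lemma~\ref{lem:CT}, $f_1=1$ on an affine subspace of dimension $\Omega(n^{1/(d-2)})$. Let $x'$ be uniform on this subspace. Then $(f_0(x'),x')$ is a degree-$d$ source of the required min-entropy, and $f$ vanishes on it.
\end{proof}

\begin{proposition}\label{prop:circuits}
Fix an even $d\ge4$, let $n$ be large, and let $\sigma\ge n$. Every $f\in\Poly(n,d)$ is constant on a size-$\sigma$ circuit source of min-entropy $\Omega(\min(n,\sigma^{2/d}))$.
\end{proposition}
\begin{proof}
Set all but $w$ variables to zero, and call the resulting polynomial $g$. Write $g=\sum_\mu\mu g_\mu$, where $\mu$ ranges over the monomials of degree at most $d/2$, and each $g_\mu$ is a sum of such monomials. This computes $g$ with $O(w^{d/2})$ gates.

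If $g$ is constant, let the $w$ variables be uniform. Otherwise, let $S$ be the set of variables of a monomial of $g$ of maximum degree. Every assignment to the variables outside $S$ leaves $g$ nonconstant. Sample these variables uniformly, evaluate $g$ on the at most $2^d$ completions, and output the first one on which $g$ vanishes. This source has min-entropy at least $w-d$ and size $O(w^{d/2})$. It remains to take $w$ to be a small constant multiple of $\min(n,\sigma^{2/d})$.
\end{proof}

\end{document}
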